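\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow,enumitem}
\usepackage[T2A]{fontenc}
\usepackage[russian,english]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BC{\mathbb{C}}\def\BF{\mathbb{F}}\def\BN{\mathbb{N}}\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}\def\CH{\mathcal{H}}\def\CI{\mathcal{I}}\def\CN{\mathcal{N}}
\def\CP{\mathcal{P}}\def\CR{\mathcal{R}}\def\CS{\mathcal{S}}\def\CV{\mathcal{V}}
\def\DD{\mathcal{D}}
\def\bd{{\mathbf{d}}}\def\bk{{\mathbf{k}}}\def\bell{{\boldsymbol{\ell}}}
\def\bm{{\boldsymbol{m}}}\def\bn{{\boldsymbol{n}}}\def\bs{{\boldsymbol{\varsigma}}}
\def\nn{{\mathbb{N}^I}}\def\kk{\Bbbk}\def\sr{\mathsf{r}}\def\fm{\mathfrak{m}}
\def\GL{\mathrm{GL}}\def\Spec{\mathrm{Spec}}\def\lt{\mathrm{lt}}\def\op{\mathrm{op}}
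\def\soft{\foreignlanguage{russian}{Ь}}
\def\hard{\foreignlanguage{russian}{Ъ}}

\begin{document}

\title[Coulomb branches as truncated doubles]{Coulomb branches as truncated doubles of $K$-theoretic Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the (suitably defined) shifted double loop-nilpotent $K$-theoretic Hall algebra of a quiver surjects onto the Coulomb branch algebra for every equivariant torus, and we determine the kernel. For non-resonant parameters, the kernel is generated after localization by Cartan elements. We also find exactly when the Hall algebra is isomorphic to the integral shuffle algebra of Jindal and Negu\cb{t}.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Higgs branch to the Coulomb branch}

Let $Q$ be a finite quiver with vertex set $I$. Let $T$ be a torus with characters $q$ and $t_\alpha$, one for each arrow $\alpha$, and put $R=\mathrm{Rep}_T$ and $\BF=\mathrm{Frac}(R)$. The two branches of the corresponding gauge theory give rise to two $R$-algebras:

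\begin{itemize}[leftmargin=*]
\item the loop-nilpotent $K$-theoretic Hall algebra $K^T$ of the tripled quiver;
\item the quantized $K$-theoretic Coulomb branch algebra $\CA_{\bd|\bk,\bell}$ of \cite{BFN1,BFN2}, which depends on a dimension vector $\bd\in\nn$ and on framings $\bk,\bell\in\nn$.
\end{itemize}

Jindal and Negu\cb{t} \cite[Theorem 1.1]{JN1} showed that a shifted double $\CS^{\bd^\vee-\bk-\bell}$ of the first algebra surjects onto the second. They require a genericity condition on $T$, called Assumption \soft. It fails, for example, if $Q$ has a loop and $t_\alpha=q^{1/2}$ for all $\alpha$. Our aim is to remove this condition and to turn the surjection into an isomorphism by finding its kernel.

Part of the kernel is evident. The double contains Cartan elements $A^\pm_{i,r}$, which map to the elementary symmetric functions of $d_i$ variables and of their inverses. So, for instance, $A^\pm_{i,r}$ maps to zero for $r>d_i$. The \emph{truncation ideal} $\CI$ is the two-sided ideal of the localized double generated by the Cartan elements which map to zero; its generators are listed in Subsection \ref{sub:truncation}. We call $T$ \emph{non-resonant} if $q\neq1$ and no closed path in the doubled quiver has trivial $T$-weight.

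\begin{theorem}\label{thm:main}
Let $Q$, $T$ and $\bd,\bk,\bell\in\nn$ be arbitrary.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is a surjective $R$-algebra homomorphism $\Phi:\CS^{\bd^\vee-\bk-\bell}\twoheadrightarrow\CA_{\bd|\bk,\bell}$. Its kernel is generated by the Cartan elements \eqref{eqn:truncation} and the straightening relations \eqref{eqn:straight 1}--\eqref{eqn:straight 2}, which are at most linear in the generators of each half.
\item If $T$ is non-resonant, then $\mathrm{Ker}\,\Phi=\CS^{\bd^\vee-\bk-\bell}\cap\CI$, and $\Phi$ induces an isomorphism
\begin{equation}\label{eqn:main}
\CS^{\bd^\vee-\bk-\bell}_{\BF}\big/\CI\ \xrightarrow{\ \sim\ }\ \CA_{\bd|\bk,\bell}\otimes_R\BF .
\end{equation}
\end{enumerate}
\end{theorem}

We prove \eqref{eqn:main} over every ground ring which is non-resonant in the sense of Definition \ref{def:nonres}. It therefore also holds for complex parameters with $0<|q|<|t_\alpha|<1$ and arbitrary non-zero framing parameters.

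The double is defined in Subsection \ref{sub:double}. The construction in \cite[Subsection 3.2]{JN1} rests on the spherical generation theorem of \cite{N1}, and thus on a further condition (Assumption \hard) which implies non-resonance. We use the same construction for all non-resonant $T$. For resonant $T$ its defining relations may have poles, and we specialize the integral double of the universal torus instead. In that case the double is still generated by the images of $K^T$, of its opposite and of Cartan elements, but we do not claim that $K^T$ embeds in it.

\subsection{The integral shuffle algebra}

Assumption \soft{} enters \cite{JN1} through the comparison of $K^T$ with an algebra $\CS^+$ of Laurent polynomials, defined by divisibility conditions. The natural map $\iota:K^T\to\CS^+$ is shown to be an isomorphism under this assumption in \cite[Theorem 2.7]{JN1}, where it is conjectured that the assumption can be dropped. We find the exact range in which this is true.

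\begin{theorem}\label{thm:hall}
For every $T$, the algebra $K^T$ is generated by the tautological classes $\varepsilon_{\bn,g}$ of the locus where the added loops vanish. The map $\iota$ is an isomorphism onto $\CS^+$ if and only if
\begin{equation}\label{eqn:geometric}
q\neq1\quad\text{and}\quad t_\alpha\notin q^{\BZ}\text{ for every loop }\alpha\text{ of }Q .
\end{equation}
\end{theorem}

Condition \eqref{eqn:geometric} is the ``geometric assumption'' of \cite{JN1}.

\subsection{Finding the kernel}

The Hall algebra is filtered by the Jordan type $\lambda$ of the added loops, and each graded piece is spanned by products with one factor $\varepsilon_{\bn,g}$ for each column of $\lambda$. The Coulomb branch algebra is filtered by coweights, that is, by pairs $(\mu,\lambda)$ whose lengths add up to at most $\bd$. Comparing the two filtrations reduces the kernel to relations which involve only the first columns of $\mu$ and $\lambda$.

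The main step, Proposition \ref{prop:key}, derives these relations from the Cartan ones. We write each column as a sum of products of degree one generators and insert a Cartan relation in every position. Near any point in the space of spectral parameters, the factors can be ordered so that the resulting relations generate all the required ones.

\subsection{Relation to earlier work}

The isomorphism \eqref{eqn:main} is the counterpart, for arbitrary quivers and in the normalization of \cite{JN1}, of a conjecture of Finkelberg and Tsymbaliuk on shifted quantum affine algebras \cite[Conjecture 8.14]{FT1}. A special case of their conjecture in type $A$ is treated in \cite{FT2}. The Yangian version goes back to \cite{KWWY} and \cite[Remark B.21]{BFN2}; for type $A$ see \cite{KMWY}. We do not treat Yangians or non-simply laced types here.

In cohomology, surjections as in Theorem \ref{thm:main} were constructed in \cite{JN2}, again under Assumption \soft, and in \cite{BT}. The closest result on kernels that we know is due to Muthiah and Weekes \cite{MW}. They show that the kernel of the map from their limit zastava algebra to a quantized zastava is generated by the fundamental monopole operators it contains. This is a cohomological analogue of Theorem \ref{thm:main}(a) for one Borel half.

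Several of our tools come from earlier work.

\begin{itemize}[leftmargin=*]
\item The column products and their specializations are from \cite{N2,JN1}. The stratification by Jordan type is used in \cite{JN1} to prove that $\iota$ is injective under \eqref{eqn:geometric}. What we add is that the Euler classes of the strata equal these specializations.
\item The homomorphism to difference operators is due to Finkelberg, Frassek and Tsymbaliuk \cite{FT2,FrT,Ts}. We rederive it in order to fix normalizations.
\item The filtration by coweights is that of \cite{BFN1}. Our bound on poles in Lemma \ref{lem:leading} is in the spirit of the residue constructions of \cite{GKV,Kl}.
\item Lemma \ref{lem:spherical} is a variant of the spherical generation results of \cite{N1,W}.
\end{itemize}

\section{The Hall algebra}

\subsection{Parameters}

The doubled quiver $\bar Q$ has an arrow $\bar\alpha:j\to i$ of weight $t_{\bar\alpha}=q/t_\alpha$ for each arrow $\alpha:i\to j$ of $Q$. The weight $t_{\mathsf p}$ of a path $\mathsf p$ in $\bar Q$ is the product of the weights of its arrows. We count the framing parameters $\sigma_{i1},\dots,\sigma_{ik_i}$ and $\tau_{i1},\dots,\tau_{i\ell_i}$ among the characters of $T$; to keep them indeterminate, enlarge $T$. Thus $T$ comes with a homomorphism to the universal torus $T_0$, whose representation ring is
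$$R_0=\BZ[q^{\pm1},t_\alpha^{\pm1},\sigma_{is}^{\pm1},\tau_{is}^{\pm1}].$$

\begin{definition}\label{def:nonres}
Let $\kk_0$ be obtained from $R_0$ by inverting $1-q^r$ for all $r\geq1$, and $1-t_{\mathsf p}$ for all closed paths $\mathsf p$ of positive length in $\bar Q$. A commutative $R_0$-algebra is \emph{non-resonant} if it is a $\kk_0$-algebra.
\end{definition}

So $T$ is non-resonant exactly when $\BF$ is. We write $\bs^i$ for the standard basis of $\BZ^I$, and put $\langle\bs^i,\bs^j\rangle=\delta_{ij}-\#\{\alpha:i\to j\}$ and $|\bn|=\sum_in_i$. Products over $\alpha$ always run over arrows of $Q$.

\subsection{Shuffle algebras}

For $\bn\in\nn$, let $[\bn]$ be a set with $n_i$ elements of each color $i\in I$. The color of $a\in[\bn]$ is denoted by $i(a)$. Let $\Lambda_\bn$ be the ring of color-symmetric Laurent polynomials in variables indexed by $[\bn]$, over the ground ring in use. We put $\Lambda_\bn=0$ if some $n_i$ is negative. Let
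$$\zeta_{ij}(x)=\left(\frac{1-xq^{-1}}{1-x}\right)^{\delta_{ij}}\prod_{\alpha:i\to j}(1-t_\alpha x)\prod_{\alpha:j\to i}\left(1-\frac{t_\alpha}{qx}\right),$$
and abbreviate $\zeta_{i(a)i(b)}$ to $\zeta_{ab}$. The big shuffle algebra is $\CV^+=\bigoplus_\bn\Lambda_\bn$, with product
$$E*E'=\sum_{S\sqcup S'=[\bn+\bn']}E(z_S)E'(z_{S'})\prod_{a\in S,\,b\in S'}\zeta_{ab}(z_a/z_b)$$
for $E\in\Lambda_\bn$ and $E'\in\Lambda_{\bn'}$. Here $S$ has $n_i$ elements of color $i$. For $g\in\Lambda_\bn$ let
$$e_{\bn,g}=g\prod_{a,b\in[\bn],\ i(a)=i(b)}\left(1-\frac{z_a}{qz_b}\right).$$

An $I$-partition $\lambda$ of $\bn$ consists of a partition of each $n_i$. We index its parts $\lambda_a\geq1$ by colored letters $a$, and attach a variable $x_a$ to each. Let $\Lambda_\lambda$ be the ring of Laurent polynomials in the $x_a$ which are symmetric in the variables of equal color and equal $\lambda_a$. The map $\Spec_\lambda:\Lambda_\bn\to\Lambda_\lambda$ evaluates at the progressions $x_a,x_aq,\dots,x_aq^{\lambda_a-1}$. Put $\Pi_\lambda=\Pi'_\lambda\Pi''_\lambda$, where
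\begin{align*}
\Pi'_\lambda&=\prod_a\prod_{c=1}^{\lambda_a}(1-q^{-c})\prod_{a,b}\ \prod_{\alpha:i(a)\to i(b)}\left[\prod_{r<s}\left(1-\frac{t_\alpha x_aq^r}{x_bq^s}\right)\prod_{r>s}\left(1-\frac{t_\alpha x_aq^r}{x_bq^{s+1}}\right)\right],\\
\Pi''_\lambda&=\prod_{a\neq b,\ i(a)=i(b)}\ \prod_{r<\min(\lambda_a,\lambda_b)}\left(1-\frac{x_aq^r}{x_bq^{\lambda_b}}\right),
\end{align*}
and $0\leq r<\lambda_a$, $0\leq s<\lambda_b$. The integral shuffle algebra of \cite[Definition 2.5]{JN1} is
$$\CS^+=\big\{E\in\CV^+\ :\ \Pi'_\lambda\text{ divides }\Spec_\lambda(E)\text{ for all }\lambda\big\}.$$

The columns of $\lambda$ are the vectors $\lambda^{(r)}\in\nn$, $r\geq1$, where $\lambda^{(r)}_i$ counts the parts of color $i$ and size at least $r$. Define a ring homomorphism
$$\pi_\lambda:\bigotimes_{r\geq1}\Lambda_{\lambda^{(r)}}\to\Lambda_\lambda,\qquad g_1\otimes g_2\otimes\cdots\mapsto\prod_rg_r\big(x_aq^{r-1}:\lambda_a\geq r\big).$$
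It is surjective. Indeed, in each color its image contains the coefficients of $\prod_{\lambda_a\geq r}(u-x_a)$ and the inverse of the constant term. Dividing consecutive monic polynomials gives the same for $\prod_{\lambda_a=r}(u-x_a)$.

We fix a total order $\leq$ on $I$-partitions which refines the color-wise dominance order on the $I$-partitions of each $\bn$.

\subsection{The filtration by Jordan type}\label{sub:hall}

Let $Y_\bn$ be the affine space of tuples of linear maps $\omega_i\in\mathrm{End}(\BC^{n_i})$ and $\alpha:\BC^{n_i}\to\BC^{n_j}$, one for each vertex and each arrow of $Q$. The torus scales $\omega_i$ by $q$ and $\alpha$ by $t_\alpha^{-1}$. Let $Z_\bn\subset Y_\bn$ be the locus where the $\omega_i$ are nilpotent and $\alpha\omega_i=\omega_j\alpha$ for all $\alpha:i\to j$. We use the following facts from \cite[Appendix B]{JN1}.

\begin{itemize}[leftmargin=*]
\item Dimensional reduction identifies the degree $\bn$ part of the loop-nilpotent Hall algebra with the $\Lambda_\bn$-module $K^T_\bn=G_0^{T\times\GL_\bn}(Z_\bn)$.
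\item Direct image to $Y_\bn$ is an algebra homomorphism $\iota:K^T\to\CV^+$.
\item The class $\varepsilon_{\bn,g}=g\cdot[\mathcal O_{\omega=0}]$ satisfies $\iota(\varepsilon_{\bn,g})=e_{\bn,g}$.
\end{itemize}

The product is defined by correspondences which do not depend on $T$, so restriction $K^{T_0}\to K^T$ is multiplicative. The next result and Theorem \ref{thm:hall} are proved in Appendix B.

\begin{proposition}\label{prop:jordan}
For every $T$, the module $K^T_\bn$ has a filtration by submodules $K_{\leq\lambda}$, indexed by the $I$-partitions of $\bn$, with isomorphisms $\lt_\lambda:K_{\leq\lambda}/K_{<\lambda}\xrightarrow{\sim}\Lambda_\lambda$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item restriction gives an isomorphism $K^{T_0}\otimes_{R_0}R\cong K^T$, compatible with these data;
\item if $\xi\in K_{\leq\lambda}$, then $\Spec_\lambda(\iota\xi)=\lt_\lambda(\xi)\Pi_\lambda$, and $\Spec_\mu(\iota\xi)=0$ for $\mu>\lambda$;
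\item the product $\varepsilon_{\lambda^{(1)},g_1}*\varepsilon_{\lambda^{(2)},g_2}*\cdots$ lies in $K_{\leq\lambda}$, and $\lt_\lambda$ sends it to $\pi_\lambda(g_1\otimes g_2\otimes\cdots)$.
\end{enumerate}
\end{proposition}

When working over a commutative $R_0$-algebra $\kk$, we write $K=K^{T_0}\otimes_{R_0}\kk$. It is a free $\kk$-module. By part (b), $\iota$ is injective over $R_0$ and over $\kk_0$.

\section{Doubles and truncations}

\subsection{The shifted double}\label{sub:double}

Let $\kk$ be non-resonant. The Cartan algebra $\CH$ is the polynomial ring over $\kk$ in symbols $\kappa_i^\pm$, $A^\pm_{i,r}$, $C^\pm_{i,r}$, for $i\in I$ and $r\geq1$. Put
\begin{gather*}
A_i^\pm(u)=1+\sum_{r\geq1}(-1)^rA^\pm_{i,r}u^{\mp r},\qquad C_i^\pm(u)=1+\sum_{r\geq1}C^\pm_{i,r}u^{\mp r},\\
\varphi_i^\pm(u)=\kappa_i^\pm C_i^\pm(u)\,\frac{\prod_{\alpha:i\to j}A_j^\pm(t_\alpha u)\prod_{\alpha:j\to i}A_j^\pm(qu/t_\alpha)}{A_i^\pm(u)A_i^\pm(qu)}.
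\end{gather*}
We also need the series
$$\rho_i^\pm(u)=\prod_{a\in[\bn],\ i(a)=i}\frac{1-(qz_a/u)^{\pm1}}{1-(z_a/u)^{\pm1}}\in\Lambda_\bn[[u^{\mp1}]],$$
the units $\gamma_i=(1-q^{-1})\prod_{\alpha:i\to i}(1-t_\alpha)(1-t_\alpha/q)$, and the shifts
$$v_i^+=\langle\bs^i,\bd\rangle-k_i,\qquad v_i^-=-\langle\bd,\bs^i\rangle+\ell_i .$$
The difference $v^+-v^-$ is the vector $\bd^\vee-\bk-\bell$.

\begin{definition}
The algebra $\CS_\kk=\CS^{\bd^\vee-\bk-\bell}_\kk$ is generated by the algebras $K$, $K^{\op}$ and $\CH$, subject to the relations below. For $\xi\in K_\bn$, we write $\xi^+$ and $\xi^-$ for its copies in $K$ and $K^{\op}$. The $C^\pm_{i,r}$ are central, and
\begin{gather}
\xi^+A_i^\pm(u)=A_i^\pm(u)\big(\rho_i^\pm(u)\xi\big)^+,\qquad A_i^\pm(u)\xi^-=\big(\rho_i^\pm(u)\xi\big)^-A_i^\pm(u),\label{eqn:rel a}\\
\kappa_i^+\xi^\pm=q^{\mp\langle\bs^i,\bn\rangle}\xi^\pm\kappa_i^+,\qquad\kappa_i^-\xi^\pm=q^{\pm\langle\bn,\bs^i\rangle}\xi^\pm\kappa_i^-,\label{eqn:rel kappa}\\
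[e_{i,r},f_{j,s}]=\frac{\delta_{ij}}{\gamma_i}\,\mathrm{CT}\left[u^{r+s}\left(u^{-v_i^-}\varphi_i^-(u)-u^{-v_i^+}\varphi_i^+(u)\right)\right].\label{eqn:rel ef}
\end{gather}
Here $e_{i,r}=\varepsilon^+_{\bs^i,z^r}/(1-q^{-1})$, $f_{i,r}=\varepsilon^-_{\bs^i,z^r}/(1-q^{-1})$, and $\mathrm{CT}$ is the constant term in $u$.
\end{definition}

Under Assumption \hard, Theorem \ref{thm:hall} and Lemma \ref{lem:spherical} identify $K^T\otimes\BF$ with the spherical shuffle algebra. Then $\CS_\BF$ is the localized double of \cite[Subsection 3.2]{JN1}, through $A_i^\pm(u)=\exp(-\sum_rp_{i,\pm r}u^{\mp r}/r)$ and the same formula for $C$ and $c$.\footnote{Relation \eqref{eqn:rel a} gives the coefficient $q^r-1$ in $[p_{i,r},\xi^-]$, where \cite{JN1} prints $1-q^{-r}$. The former is the one compatible with \eqref{eqn:rel ef}. Our images of $\kappa$ and $c$ also differ from theirs by powers of $q$.}

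For non-resonant $T$, the \emph{integral double} $\CS=\CS^{\bd^\vee-\bk-\bell}$ is the $R$-subalgebra of $\CS_\BF$ generated by $K^T$, $K^{T,\op}$ and the $A^\pm_{i,r}$. (The power sums used in \cite{JN1} generate the same algebra after tensoring with $\mathbb Q$. We use the $A^\pm_{i,r}$ because power sums do not generate the symmetric polynomials over $\BZ$.) For resonant $T$, we define $\CS$ by applying $\otimes_{R_0}R$ to the integral double of $T_0$.

\subsection{The truncation ideal}\label{sub:truncation}

Denote the variables of $\Lambda_\bd$ by $w_a$, $a\in[\bd]$. Put
$$\eta_{ij}(x)=\frac{\prod_{\alpha:i\to j}(1-t_\alpha x)}{(1-x^{-1})^{\delta_{ij}}},\qquad\sigma_i(x)=\prod_{s=1}^{k_i}\Big(1-\frac x{\sigma_{is}}\Big),\qquad\tau_i(x)=\prod_{s=1}^{\ell_i}\Big(1-\frac{\tau_{is}}x\Big),$$
$$\psi_i(u)=q\,\sigma_i(u)\tau_i(qu)\prod_{b\in[\bd]}\eta_{i,i(b)}\Big(\frac u{w_b}\Big)\eta_{i(b),i}\Big(\frac{w_b}{qu}\Big).$$
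Define a surjection $\CH\to\Lambda_\bd$ by
$$A_i^\pm(u)\mapsto\prod_{i(a)=i}\big(1-(w_a/u)^{\pm1}\big),\quad C_i^\pm(u)\mapsto\prod_s\big(1-(\sigma_{is}/u)^{\pm1}\big)\prod_s\big(1-(\tau_{is}/qu)^{\pm1}\big),$$
and by sending $\kappa_i^+$ and $\kappa_i^-$ to the leading coefficients of $\psi_i$ at $\infty$ and at $0$. Up to units of $R_0$, these are $\prod_aw_a^{\langle\bs^i,\bs^{i(a)}\rangle}$ and $\prod_aw_a^{-\langle\bs^{i(a)},\bs^i\rangle}$. The series $u^{-v_i^\pm}\varphi_i^\pm(u)$ then map to the expansions of $\psi_i(u)$ at $\infty$ and at $0$.

The \emph{truncation ideal} $\CI\subset\CS_\kk$ is the two-sided ideal generated by $\mathrm{Ker}(\CH\to\Lambda_\bd)$. With $A^\pm_{i,0}=1$, this kernel is generated by
\begin{equation}\label{eqn:truncation}
A^\pm_{i,r}\quad(r>d_i),\qquad\qquad A^+_{i,d_i}A^-_{i,r}-A^+_{i,d_i-r}\quad(0\leq r\leq d_i),
\end{equation}
together with the elements which equate each $C^\pm_{i,r}$ with the scalar above, and each $\kappa_i^\pm$ with the corresponding monomial in the $A^\pm_{j,d_j}$.

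\subsection{Admissible algebras}

Fix $\bm,\bn\in\nn$, and denote the variables in the three factors of $\Lambda_\bm\otimes\Lambda_\bd\otimes\Lambda_\bn$ by $y$, $w$, $x$. Let $Y_i(u)$, $W_i(u)$, $X_i(u)$ be the monic polynomials whose roots are the respective variables of color $i$. Let
$$J_{\bm,\bn}\subset\Lambda_\bm\otimes\Lambda_\bd\otimes\Lambda_\bn$$
be the ideal generated by the coefficients of the remainders of $W_i$ modulo $X_iY_i$, for all $i$. The ring $\Lambda_\bd$ represents $I$-tuples of monic polynomials of degrees $d_i$ with invertible constant terms. Hence setting $\bm+\bn$ of the $w$'s equal to the $y$'s and $x$'s gives an isomorphism
\begin{equation}\label{eqn:quotient}
(\Lambda_\bm\otimes\Lambda_\bd\otimes\Lambda_\bn)/J_{\bm,\bn}\cong\Lambda_\bm\otimes\Lambda_{\bd-\bm-\bn}\otimes\Lambda_\bn .
\end{equation}
Both sides vanish unless $\bm+\bn\leq\bd$.

Let $\kk$ be any commutative $R_0$-algebra, and let $B$ be a $\kk$-algebra with homomorphisms from $K$, $K^{\op}$ and $\Lambda_\bd$. Put $B_N=\sum_{|\bm|+|\bn|\leq N}K_\bm^-\Lambda_\bd K_\bn^+$. Define a linear map $G\mapsto\langle G\rangle$ from $\Lambda_\bm\otimes\Lambda_\bd\otimes\Lambda_\bn$ to $B$ by
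$$\langle h\otimes\phi\otimes g\rangle=\varepsilon^-_{\bm,h}\,\phi\,\varepsilon^+_{\bn,g}.$$

\begin{definition}
The algebra $B$ is \emph{admissible} if $B=\bigcup_NB_N$ and $\langle J_{\bm,\bn}\rangle\subset B_{|\bm|+|\bn|-1}$ for all $\bm,\bn$.
\end{definition}

\begin{proposition}\label{prop:key}
The algebra $\CS_{\kk_0}/\CI$ is admissible.
\end{proposition}

The proof occupies the rest of this section, in which the ground ring is $\kk_0$.

\subsection{Good orders}

Given a total order $\prec$ on $[\bn]$, we number the elements $1,\dots,|\bn|$ accordingly. For $i\in I$ and $0\leq p\leq|\bn|$, let
$$X_{i,p}(u)=\prod_{a\leq p,\ i(a)=i}(u-qx_a)\prod_{a>p,\ i(a)=i}(u-x_a).$$

\begin{lemma}\label{lem:order}
Give the $x_a$ non-zero values in a non-resonant field. There is an order, which we call \emph{good}, such that whenever $a\prec b$ we have
$$x_b\neq t_\beta x_a\text{ for all }\beta:i(a)\to i(b)\text{ in }\bar Q,\qquad x_b\neq qx_a\text{ if }i(a)=i(b).$$
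For a good order and any $i$, the polynomials $X_{i,0},\dots,X_{i,|\bn|}$ have no common root.
\end{lemma}

\begin{proof}
Draw an edge $a\to b$ whenever one of the forbidden equalities holds. A directed cycle would give either $q^r=1$ with $r\geq1$, or $t_{\mathsf p}q^r=1$ with $r\geq0$ and $\mathsf p$ a closed path of positive length in $\bar Q$. Since $q=t_\beta t_{\bar\beta}$, the element $t_{\mathsf p}q^r$ is again the weight of a closed path. Both cases contradict non-resonance. So we can order $[\bn]$ in such a way that all edges decrease.

Suppose $u_0$ is a common root. As $X_{i,0}(u_0)=0$, there is a largest $b$ of color $i$ with $x_b=u_0$. Then $X_{i,b}(u_0)=0$ gives $x_b=qx_a$ for some $a\preceq b$ of color $i$. This is impossible, because $q\neq1$ and the order is good.
\end{proof}

Let $\CP_\bn=\kk_0[x_a^{\pm1}]_{a\in[\bn]}$. Let $\Delta$ be the product of the $1-x_a/x_b$ over pairs of the same color with $a$ before $b$ in a fixed reference order. Let $\partial(g)$ be the sum of the images of $g/\Delta$ under all color-preserving permutations. This is a $\Lambda_\bn$-linear map $\CP_\bn\to\Lambda_\bn$ with $\partial(1)=1$. For any order $\prec$, put
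$$\Gamma_\prec=\Delta\prod_{a\prec b}\zeta_{ab}(x_a/x_b)\in\CP_\bn ,$$
and define a linear map $\theta_\prec:\CP_\bn\to K_\bn$ by $\prod_ax_a^{r_a}\mapsto e_{i(1),r_1}*\dots*e_{i(|\bn|),r_{|\bn|}}$. The definition of the shuffle product gives
\begin{equation}\label{eqn:theta}
\iota\theta_\prec(g)=\partial(g\Gamma_\prec).
\end{equation}
Suppose $\prec$ is good in the residue field of a prime ideal of $\CP_\bn$. Then the factors of $\Gamma_\prec$ which come from arrows are units in the local ring. Up to a unit, the remaining factors are the $1-x_a/qx_b$ with $a\prec b$ of the same color. Therefore
\begin{equation}\label{eqn:divides}
\Gamma_\prec\text{ divides }e_{\bn,1}\text{ in the local ring at any prime where }\prec\text{ is good.}
\end{equation}

\begin{lemma}\label{lem:spherical}
Over a non-resonant ring, $K$ is generated by the $e_{i,r}$.
\end{lemma}

\begin{proof}
It suffices to work over $\kk_0$. Membership in an ideal is a local condition, so Lemma \ref{lem:order} and \eqref{eqn:divides} give $e_{\bn,g}=\sum_\prec g_\prec\Gamma_\prec$ with $g_\prec\in\CP_\bn$. Applying $\partial$ and \eqref{eqn:theta}, we get $\varepsilon_{\bn,g}=\sum_\prec\theta_\prec(g_\prec)$. The $\varepsilon_{\bn,g}$ generate $K$ by Theorem \ref{thm:hall}.
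\end{proof}

\subsection{Inserting the Cartan relations}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $B=\CS_{\kk_0}/\CI$. The coefficients of the $A_i^\pm(u)$ generate $\Lambda_\bd$, and the series $\rho_i^\pm(u)$ are invertible. So \eqref{eqn:rel a} gives $K_\bn^\pm\Lambda_\bd=\Lambda_\bd K_\bn^\pm$ in $B$. By \eqref{eqn:rel ef}, every $[e_{i,r},f_{j,s}]$ lies in the image of $\Lambda_\bd$. With Lemma \ref{lem:spherical}, it follows that $B_N$ is the span of all words in $\Lambda_\bd$ and at most $N$ letters $e$ or $f$. In such a word, an adjacent $e$ and $f$ may be swapped modulo $B_{N-1}$. In particular, $B=\bigcup_NB_N$.

Now fix $\bm,\bn$. Put $N=|\bm|+|\bn|$ and $\CR=\CP_\bm\otimes\Lambda_\bd\otimes\CP_\bn$. For a pair $o=(\prec',\prec)$ of orders on $[\bm]$ and $[\bn]$, define
$$\Theta_o:\CR\to B_N/B_{N-1},\qquad h\otimes\phi\otimes g\mapsto\theta_{\prec'}(h)^-\,\phi\,\theta_\prec(g)^+,$$
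$$\CN_o=\{G\in\CR\ :\ \Theta_o(MG)=0\text{ for all Laurent monomials }M\text{ in }x,y\}.$$

\emph{Step 1: $\CN_o$ is an ideal.} It is clearly stable under $\CP_\bm\otimes\CP_\bn$. By \eqref{eqn:rel a},
$$\Theta_o(G)A_i^\pm(u)=\Theta_o\big(G\,A_i^\pm(u)\rho_i^\pm(u)\big),$$
with $\rho_i^\pm$ taken in the variables $x$. So $\CN_o$ is stable under the coefficients of $A_i^\pm(u)\rho_i^\pm(u)$. It is then stable under those of $A_i^\pm(u)$, and hence under $\Lambda_\bd$.

\emph{Step 2: elements of $\CN_o$.} Fix $i\in I$, $0\leq p\leq|\bn|$ and $0\leq p'\leq|\bm|$. For a monomial $M=\prod y_b^{s_b}\prod x_a^{r_a}$, write $e_a=e_{i(a),r_a}$ and $f_b=f_{i(b),s_b}$. Consider the series
\begin{equation}\label{eqn:word}
(f_{|\bm|}\cdots f_{p'+1})\,(e_1\cdots e_p)\,A_i^+(u)\,(f_{p'}\cdots f_1)\,(e_{p+1}\cdots e_{|\bn|}).
\end{equation}
In $B$ it is a polynomial in $u^{-1}$ of degree at most $d_i$. Use \eqref{eqn:rel a} to move $A_i^+(u)$ to the right of $f_{p'}\cdots f_1$. Next swap these $f$'s with $e_1\cdots e_p$. Finally move $A_i^+(u)$ to the left of $e_1\cdots e_p$. We find that, modulo $B_{N-1}$, the series \eqref{eqn:word} equals
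$$\Theta_o\left(M\cdot u^{-d_i}\,\frac{W_i(u)X_{i,p}(u)Y_{i,p'}(u)}{X_i(u)Y_i(u)}\right).$$
Here the fraction is expanded at $u=\infty$, and $Y_{i,p'}$ is defined from the $y$'s and $\prec'$ in the same way as $X_{i,p}$. Since $M$ is arbitrary, the coefficients of the negative powers of $u$ in the fraction lie in $\CN_o$. That is,
\begin{equation}\label{eqn:vanishing}
W_i\,X_{i,p}\,Y_{i,p'}=0\quad\text{in }(\CR/\CN_o)[u]/(X_iY_i),\quad\text{for all }p,p'.
\end{equation}

\emph{Step 3: localization.} Let $\fm$ be a maximal ideal of $\CR$, and choose $o$ so that both orders are good in $\CR/\fm$. The ring $\CR_\fm[u]/(X_iY_i)$ is finite over $\CR_\fm$, so all its maximal ideals lie over $\fm$. By Lemma \ref{lem:order}, the $X_{i,p}$ generate its unit ideal, and so do the $Y_{i,p'}$. Then \eqref{eqn:vanishing} gives $W_i=0$ in $(\CR/\CN_o)_\fm[u]/(X_iY_i)$ for every $i$. This says that $J_{\bm,\bn}\subset(\CN_o)_\fm$.

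Let $G\in J_{\bm,\bn}$. By \eqref{eqn:divides}, the element $G\,e_{\bm,1}(y)e_{\bn,1}(x)$ lies in $\Gamma_{\prec'}\Gamma_\prec(\CN_o)_\fm$. As such a pair $o$ exists for every $\fm$, we can write
$$G\,e_{\bm,1}(y)\,e_{\bn,1}(x)=\sum_{o=(\prec',\prec)}\Gamma_{\prec'}(y)\Gamma_\prec(x)\,G_o\qquad\text{with }G_o\in\CN_o .$$
Apply $\partial\otimes1\otimes\partial$, which fixes the left-hand side. By \eqref{eqn:theta}, the result is the image under $\iota\otimes1\otimes\iota$ of the equation
$$G\cdot(\varepsilon_{\bm,1}\otimes1\otimes\varepsilon_{\bn,1})=\sum_o(\theta_{\prec'}\otimes1\otimes\theta_\prec)(G_o)$$
in $K_\bm\otimes\Lambda_\bd\otimes K_\bn$. This equation therefore holds, since $\iota$ is injective and all the modules are free. Multiplying out in $B$ gives $\langle G\rangle\equiv\sum_o\Theta_o(G_o)=0$ modulo $B_{N-1}$.
\end{proof}

\section{The Coulomb branch algebra}

\subsection{Difference operators}

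We first work over $R_0$. Let $\CP=R_0[w_a^{\pm1}]_{a\in[\bd]}$. Let $\CP'$ be its localization at all $w_b-q^sw_a$, where $s\in\BZ$ and $a\neq b$ have the same color. Let $\DD$ be the ring of finite sums $\sum_{\nu\in\BZ^{[\bd]}}c_\nu D^\nu$ with $c_\nu\in\mathrm{Frac}(\CP)$, in which $D^\nu w_a=q^{\nu_a}w_aD^\nu$. Put $\sr_\nu=\varrho_\nu D^\nu$, where
$$\varrho_\nu=\prod_{a,b}\ \prod_{0\leq s<\nu_a-\nu_b}\eta_{ab}\Big(\frac{q^sw_a}{w_b}\Big)\cdot\prod_a\Bigg[\prod_{0\leq s<\nu_a}\sigma_{i(a)}(q^sw_a)\prod_{0\leq s<-\nu_a}\tau_{i(a)}(q^{-s}w_a)\Bigg].$$
Each inner product runs over an interval $[0,L(\nu))$, where $L$ is one of the linear forms $\nu_a-\nu_b$ and $\pm\nu_a$. In $\sr_\nu\sr_{\nu'}$ it is replaced by the products over $[0,L(\nu))$ and $[L(\nu),L(\nu+\nu'))$. These two intervals cover $[0,L(\nu+\nu'))$, and they partition it if $L(\nu)L(\nu')\geq0$. Hence
\begin{equation}\label{eqn:abelian}
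\sr_\nu\sr_{\nu'}=(\text{a product of values of }\eta,\sigma,\tau)\cdot\sr_{\nu+\nu'},
\end{equation}
and the product is empty if no $L$ takes opposite signs on $\nu$ and $\nu'$.

Write $1_S$ for the indicator vector of $S\subset[\bd]$. For $g\in\Lambda_\bn$, the dressed minuscule monopole operators are
$$E_{\bn,g}=q^{-\sum_i\binom{n_i}2}\sum_Sg(w_S)\,\sr_{1_S},\qquad F_{\bn,g}=q^{-\sum_i\binom{n_i}2}\sum_S\sr_{-1_S}\,g(w_S),$$
where $S$ runs over the subsets with $n_i$ elements of each color $i$. We use two known facts about $\CA=\CA_{\bd|\bk,\bell}$.

\begin{itemize}[leftmargin=*]
\item For the torus $T_0$, it is the subalgebra of $\DD$ generated by $\Lambda_\bd$, the $E_{\bn,g}$ and the $F_{\bn,g}$. See \cite{BFN1,BFN2,DK,FT2,W}; our conventions are those of \cite[Section 4]{JN1}.
\item For any other torus, it is obtained by applying $\otimes_{R_0}R$. This follows from the filtration by Schubert cells of \cite{BFN1}, whose graded pieces are the representation rings of $T$ times Levi subgroups.
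\end{itemize}

Over an arbitrary commutative $R_0$-algebra, $\CA$ will likewise denote the base change.

\subsection{The homomorphism}

The non-zero entries of a vector $\lambda\in\BN^{[\bd]}$ form an $I$-partition, which we also denote by $\lambda$. If it is an $I$-partition of $\bn$ and $\xi\in K_\bn$, put
$$s_\lambda(\xi)=\frac{\Spec_\lambda(\iota\xi)}{\Pi_\lambda}\bigg|_{x_a=w_a},\qquad c(\lambda)=\sum_{i,r}\binom{\lambda_i^{(r)}}2 .$$
The next two statements are proved in Appendix A.

\begin{proposition}\label{prop:hom}
Over $R_0$, the formulas
\begin{equation}\label{eqn:phi}
\Phi(\xi^+)=\sum_\lambda q^{-c(\lambda)}s_\lambda(\xi)\,\sr_\lambda,\qquad\Phi(\xi^-)=\sum_\lambda q^{-c(\lambda)}\sr_{-\lambda}\,s_\lambda(\xi)
\end{equation}
define homomorphisms $K\to\CA$ and $K^{\op}\to\CA$, with $\Phi(\varepsilon^+_{\bn,g})=E_{\bn,g}$ and $\Phi(\varepsilon^-_{\bn,g})=F_{\bn,g}$. Together with $\CH\to\Lambda_\bd$ they satisfy \eqref{eqn:rel a} and \eqref{eqn:rel kappa}, and over $\kk_0$ also \eqref{eqn:rel ef}.
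\end{proposition}

A \emph{type} is a pair $\vartheta=(\mu,\lambda)$ of $I$-partitions. We order types first by their total number of boxes, and then lexicographically. Each type has finitely many predecessors. The type of $\nu\in\BZ^{[\bd]}$ is the pair formed by $\max(-\nu,0)$ and $\max(\nu,0)$.

\begin{lemma}\label{lem:leading}
Let $\sum c_{\nu'}\sr_{\nu'}$ be an element of $\CA$ over $R_0$, and let $\nu$ have the largest type among the vectors with $c_\nu\neq0$. Then $c_\nu\in\CP$.
\end{lemma}

\subsection{The filtration by types}

Filter $U=K^{\op}\otimes\Lambda_\bd\otimes K$ by the submodules
$$U_{\leq\vartheta}=\sum_{(\mu,\lambda)\leq\vartheta}K_{\leq\mu}\otimes\Lambda_\bd\otimes K_{\leq\lambda}.$$
By Proposition \ref{prop:jordan}, the graded piece at $\vartheta=(\mu,\lambda)$ is $\Lambda_\mu\otimes\Lambda_\bd\otimes\Lambda_\lambda$. This ring contains $\Lambda_{\mu^{(1)}}\otimes\Lambda_\bd\otimes\Lambda_{\lambda^{(1)}}$. Let $J_\vartheta$ be its ideal generated by $J_{\mu^{(1)},\lambda^{(1)}}$. By \eqref{eqn:quotient},
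$$\Lambda_\vartheta:=(\Lambda_\mu\otimes\Lambda_\bd\otimes\Lambda_\lambda)/J_\vartheta=\Lambda_\mu\otimes\Lambda_{\bd-\mu^{(1)}-\lambda^{(1)}}\otimes\Lambda_\lambda .$$

\begin{proposition}\label{prop:graded}
Over any commutative $R_0$-algebra, the multiplication map $U\to\CA$ is surjective. If $\CA_{\leq\vartheta}$ is the image of $U_{\leq\vartheta}$, then the induced surjection $\Lambda_\mu\otimes\Lambda_\bd\otimes\Lambda_\lambda\to\CA_{\leq\vartheta}/\CA_{<\vartheta}$ has kernel $J_\vartheta$.
\end{proposition}

\begin{proof}
The modules $\Lambda_\vartheta$ are free, so the statement is preserved by base change and we may work over $R_0$. Let $\CA'_{\leq\vartheta}\subset\CA$ consist of the operators supported on vectors of type at most $\vartheta$. Take $\xi'\in K_{\leq\mu}$, $\phi\in\Lambda_\bd$ and $\xi\in K_{\leq\lambda}$. By \eqref{eqn:phi} and Proposition \ref{prop:jordan}(b), the operator $\Phi(\xi'^-)\phi\,\Phi(\xi^+)$ is a sum of multiples of $D^{\lambda'-\mu'}$, where the vectors $\mu',\lambda'\in\BN^{[\bd]}$ have the same sizes as $\mu,\lambda$ and have shapes $\leq\mu$ and $\leq\lambda$. If the supports of $\mu'$ and $\lambda'$ meet, the type of $\lambda'-\mu'$ has fewer boxes than $\vartheta$. Otherwise it is $(\mu',\lambda')$. So $U_{\leq\vartheta}$ maps to $\CA'_{\leq\vartheta}$.

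If $\mu^{(1)}+\lambda^{(1)}\not\leq\bd$, no vector has type $\vartheta$, and both $\CA'_{\leq\vartheta}/\CA'_{<\vartheta}$ and $\Lambda_\vartheta$ vanish. Otherwise, realize $\mu$ and $\lambda$ as vectors with disjoint supports, and let $\nu=\lambda-\mu$. Then $\Lambda_\vartheta$ is the ring of invariants in $\CP$ of the stabilizer of $\nu$. Elements of $\CA$ are invariant under color-preserving permutations of $[\bd]$. By Lemma \ref{lem:leading}, the coefficient of $\sr_\nu$ therefore defines an injection $\CA'_{\leq\vartheta}/\CA'_{<\vartheta}\hookrightarrow\Lambda_\vartheta$.

The $D^\nu$ term of $\Phi(\xi'^-)\phi\,\Phi(\xi^+)$ is
$$q^{-c(\mu)-c(\lambda)}\,\sr_{-\mu}\cdot\lt_\mu(\xi')\,\phi\,\lt_\lambda(\xi)\cdot\sr_\lambda ,$$
and $\sr_{-\mu}\sr_\lambda=\sr_\nu$ by \eqref{eqn:abelian}. So the composition
$$\Lambda_\mu\otimes\Lambda_\bd\otimes\Lambda_\lambda\to\CA'_{\leq\vartheta}/\CA'_{<\vartheta}\hookrightarrow\Lambda_\vartheta$$
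is the quotient by $J_\vartheta$, followed by the automorphism $w_a\mapsto q^{-\mu_a}w_a$ and multiplication by a power of $q$. Thus the first arrow is onto, with kernel $J_\vartheta$. Induction on $\vartheta$ gives $\CA'_{\leq\vartheta}=\CA_{\leq\vartheta}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $B$ be an admissible algebra over any commutative $R_0$-algebra. Every homomorphism $B\to\CA$ compatible with the maps from $K$, $K^{\op}$ and $\Lambda_\bd$ is an isomorphism.
\end{proposition}

\begin{proof}
The images $B_{\leq\vartheta}$ of the $U_{\leq\vartheta}$ exhaust $B$. We have surjections
$$\Lambda_\mu\otimes\Lambda_\bd\otimes\Lambda_\lambda\twoheadrightarrow B_{\leq\vartheta}/B_{<\vartheta}\twoheadrightarrow\CA_{\leq\vartheta}/\CA_{<\vartheta}.$$
By Proposition \ref{prop:graded}, it is enough to show that the first one kills $J_\vartheta$. Since $\pi_\mu$ and $\pi_\lambda$ are onto, $J_\vartheta$ is spanned by the elements
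$$\pi_\mu(1\otimes h_2\otimes h_3\otimes\cdots)\cdot G\cdot\pi_\lambda(1\otimes g_2\otimes g_3\otimes\cdots),\qquad G\in J_{\mu^{(1)},\lambda^{(1)}}.$$
By Proposition \ref{prop:jordan}(c), such an element maps to the class of
$$\cdots\varepsilon^-_{\mu^{(3)},h_3}\,\varepsilon^-_{\mu^{(2)},h_2}\,\langle G\rangle\,\varepsilon^+_{\lambda^{(2)},g_2}\,\varepsilon^+_{\lambda^{(3)},g_3}\cdots$$
By admissibility this product lies in $B_{N-1}$, where $N$ is the number of boxes of $\vartheta$. Finally, $B_{N-1}\subset B_{<\vartheta}$.
\end{proof}

\subsection{The straightening relations}

Work over $R_0$. Call an operator $(\bm,\bn)$-\emph{small} if it is supported on vectors $1_S-1_{S'}$, where $S$ and $S'$ are disjoint and have at most $n_i$ and $m_i$ elements of color $i$, respectively. The operator $E_{\bn,g}F_{\bm,h}$ is small. So is $\langle G'\rangle\in\CA$ for any $G'\in\Lambda_{\bm'}\otimes\Lambda_\bd\otimes\Lambda_{\bn'}$ with $\bm'\leq\bm$ and $\bn'\leq\bn$.

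The leading type of a small element of $\CA$ is a pair of single columns $(\bm',\bn')$. By the proof of Proposition \ref{prop:graded}, we can cancel its leading term by subtracting some $\langle G'\rangle$. Repeating this yields identities in $\CA$ of the form
\begin{align}
\varepsilon^+_{\bn,g}\,\varepsilon^-_{\bm,h}&=\sum_{(\bm',\bn')\leq(\bm,\bn)}\langle G'_{\bm',\bn'}\rangle&&\text{for }g\in\Lambda_\bn,\ h\in\Lambda_\bm,\label{eqn:straight 1}\\
\langle G\rangle&=\sum_{(\bm',\bn')<(\bm,\bn)}\langle G''_{\bm',\bn'}\rangle&&\text{for }G\in J_{\bm,\bn},\label{eqn:straight 2}
\end{align}
where pairs of dimension vectors are compared entry by entry. The inequality in \eqref{eqn:straight 2} is strict because $G$ maps to zero in \eqref{eqn:quotient}. Fix one such identity for each left-hand side. We specialize these to $R$ and read them as relations in $\CS$, by lifting elements of $\Lambda_\bd$ to polynomials in the $A^\pm_{i,r}$. Their right-hand sides are given by the finite procedure above; we do not have closed formulas for them.

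\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:hom} gives a homomorphism $\CS_{\kk_0}/\CI\to\CA$ over $\kk_0$. It is an isomorphism by Propositions \ref{prop:key} and \ref{prop:criterion}. Both sides commute with base change, so it is an isomorphism over every non-resonant ring. This proves \eqref{eqn:main}.

Let $T$ be non-resonant. The algebra $\CA$ is free over $R$, so it embeds in $\CA\otimes_R\BF$. The map $\CS_\BF\to\CA\otimes_R\BF$ sends the generators of $\CS$ into $\CA$, and it sends $\CS$ onto $\CA$ by Proposition \ref{prop:graded}. The kernel of this restriction is $\CS\cap\CI$, which completes (b). For resonant $T$, the surjection $\Phi$ is obtained from that of $T_0$ by applying $\otimes_{R_0}R$.

For any $T$, let $B$ be the quotient of $\CS$ by \eqref{eqn:truncation}, \eqref{eqn:straight 1} and \eqref{eqn:straight 2}. Then $B$ receives a map from $\Lambda_\bd$, and $\Phi$ factors through $B$. Consider $B'=K^-\Lambda_\bd K^+\subset B$. It is stable under left multiplication by $K^-$, and by $\Lambda_\bd$ thanks to \eqref{eqn:rel a}. By \eqref{eqn:straight 1} and induction on $r$, it contains every $\varepsilon^+_{\bn,g}\varepsilon^-_{\bm_1,h_1}\cdots\varepsilon^-_{\bm_r,h_r}\Lambda_\bd K^+$. Since the $\varepsilon$'s generate $K$, the submodule $B'$ is a left ideal containing $1$, so $B'=B$. Together with \eqref{eqn:straight 2}, this shows that $B$ is admissible. Proposition \ref{prop:criterion} gives $B\cong\CA$, which completes (a).
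\end{proof}

\section{Appendix A: difference operators}

\subsection{The relations}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Write $\sr_{\pm a}$ for $\sr_{\pm1_{\{a\}}}$. For $a\neq b$ we have
$$\sr_a\sr_b=\eta_{ab}(w_a/w_b)\,\eta_{ba}(w_b/qw_a)\,\sr_{1_{\{a,b\}}}.$$
Moreover, the function
\begin{equation}\label{eqn:eta zeta}
\frac{\eta_{ij}(x)\,\eta_{ji}(1/qx)}{\zeta_{ij}(x)}=\Big[q\Big(1-\frac xq\Big)\Big(1-\frac1{qx}\Big)\Big]^{-\delta_{ij}}
\end{equation}
is invariant under $x\mapsto x^{-1}$. Take a word $a_1\dots a_N$ in which each $a\in[\bd]$ occurs $\lambda_a$ times. Put $z_p=w_{a_p}q^{\#\{p'<p\,:\,a_{p'}=a_p\}}$, and
$$\Xi_\lambda=(1-q^{-1})^{-N}\prod_{p<p'}\zeta_{a_pa_{p'}}(z_p/z_{p'})^{-1}\cdot\sr_{a_1}\cdots\sr_{a_N}.$$
By \eqref{eqn:eta zeta}, swapping two adjacent distinct letters does not change this operator, so it depends only on $\lambda$. Concatenating words gives $\Xi_\lambda\Xi_\mu=\prod\zeta_{ab}(w_aq^r/w_bq^s)\,\Xi_{\lambda+\mu}$, where $0\leq r<\lambda_a$ and $\lambda_b\leq s<\lambda_b+\mu_b$. Since $\zeta_{ii}(q)=0$, the only terms that survive in $\Spec_\nu(E*E')$ are those in which $E$ receives an initial segment of each progression. Hence $E\mapsto\sum_\lambda\Spec_\lambda(E)|_{x=w}\,\Xi_\lambda$ is a homomorphism $\CV^+\to\DD$.

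We have $\Spec_\lambda(e_{\bn,g})=0$ unless $\lambda=1_S$. Also, \eqref{eqn:eta zeta} gives $\Xi_{1_S}=q^{-c(1_S)}e_{\bn,1}(w_S)^{-1}\sr_{1_S}$. So $e_{\bn,g}\mapsto E_{\bn,g}$, and $\iota(K)$ maps into $\CA$ by the first assertion of Theorem \ref{thm:hall}.

To compute $\Xi_\lambda$, take the $D^\lambda$ term of the image of $e_{\lambda^{(1)},1}*e_{\lambda^{(2)},1}*\cdots$. By Proposition \ref{prop:jordan} it is $\Pi_\lambda\Xi_\lambda$. On the other hand, the only way to write $\lambda=\sum_r1_{S_r}$ with $S_r$ of size $\lambda^{(r)}$ is to take $S_r=\{a:\lambda_a\geq r\}$. So by \eqref{eqn:abelian} the same term is $q^{-c(\lambda)}\sr_\lambda$. This proves the first formula in \eqref{eqn:phi}.

For the second, apply the anti-automorphism of $\DD$ which fixes functions and inverts each $D^\nu$. It takes $\sr_{-\lambda}$ to the operator $\sr_\lambda$ formed with $\eta_{ji}(1/qx)$ and $\tau_i(qx)$ in place of $\eta_{ij}(x)$ and $\sigma_i(x)$. This replacement preserves \eqref{eqn:eta zeta}, so the same argument applies.

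Relation \eqref{eqn:rel a} follows from $D^\lambda A_i^\pm(u)=A_i^\pm(u)\,\Spec_\lambda(\rho_i^\pm(u))\,D^\lambda$. Relation \eqref{eqn:rel kappa} follows from the monomials assigned to $\kappa_i^\pm$. For \eqref{eqn:rel ef}, note that $\sr_a$ and $\sr_{-b}$ commute when $a\neq b$, by \eqref{eqn:abelian}. So the commutator vanishes for $i\neq j$, and
$$[E_{\bs^i,z^r},F_{\bs^i,z^s}]=\sum_{i(a)=i}\big(H_a(w_a)-H_a(w_a/q)\big),$$
where $H_a(u)=u^{r+s}\sigma_i(u)\tau_i(qu)\prod_{b\neq a}\eta_{ab}(u/w_b)\eta_{ba}(w_b/qu)$. Away from $0$ and $\infty$, the form $u^{r+s}\psi_i(u)\frac{du}u$ has poles only at the points $w_a$ and $w_a/q$ with $i(a)=i$. Its residues there are
$$-\frac{\gamma_i}{(1-q^{-1})^2}H_a(w_a)\qquad\text{and}\qquad\frac{\gamma_i}{(1-q^{-1})^2}H_a(w_a/q).$$
The sum of these residues is the constant term of $u^{r+s}\psi_i(u)$ at $\infty$ minus its constant term at $0$. This is \eqref{eqn:rel ef}.
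\end{proof}

\subsection{Leading coefficients}

\begin{proof}[Proof of Lemma \ref{lem:leading}]
By \eqref{eqn:abelian}, $\bigoplus_\nu\CP'\sr_\nu$ is an algebra, and it contains the generators of $\CA$. So $c_\nu\in\CP'$. It remains to exclude a pole along $w_b=q^sw_a$, where $a\neq b$ have the same color. We may assume $\nu_a\geq\nu_b$.

The action of $\CA$ on rational functions preserves $\Lambda_\bd$. Indeed, a generator sends an element of $\Lambda_\bd$ to a symmetric function with at most simple poles along the diagonals, and such a function has no poles. Put $P_{\nu'}=\sum_cq^{\nu'_c}w_c$. Applying our operator to the powers of $\sum_cw_c$, we get $\sum_{\nu'}c_{\nu'}\varrho_{\nu'}P_{\nu'}^r\in\CP$ for all $r\geq0$. A $\CP$-linear combination of these sums gives
\begin{equation}\label{eqn:vandermonde}
c_\nu\varrho_\nu\prod_{\nu'\neq\nu,\ c_{\nu'}\neq0}(P_\nu-P_{\nu'})\in\CP .
\end{equation}

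Suppose the non-zero linear form $P_\nu-P_{\nu'}$ vanishes along $w_b=q^sw_a$. Then $\nu'$ agrees with $\nu$ away from $a$ and $b$, and $q^{\nu_a}+q^{\nu_b+s}=q^{\nu'_a}+q^{\nu'_b+s}$. As $\nu'\neq\nu$, this forces $(\nu'_a,\nu'_b)=(\nu_b+s,\nu_a-s)$ and $s\neq\nu_a-\nu_b$.

If $s<0$ or $s>\nu_a-\nu_b$, then $\{\nu'_a,\nu'_b\}=\{\nu_a+r,\nu_b-r\}$ for some $r>0$. Either this increases the number of boxes of the type, or it raises one of its two partitions in the dominance order and fixes the other. In both cases $\nu'$ has larger type than $\nu$, so $c_{\nu'}=0$.

By \eqref{eqn:vandermonde}, $c_\nu\varrho_\nu$ therefore has at most a simple pole along $w_b=q^sw_a$ if $0\leq s<\nu_a-\nu_b$, and no pole otherwise. Over $R_0$, the function $\varrho_\nu$ has order exactly $-1$ in the first case and $0$ in the second. So $c_\nu$ has no pole.
\end{proof}

\section{Appendix B: Jordan strata}

\subsection{Euler classes}

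\begin{proof}[Proof of Proposition \ref{prop:jordan}]
Let $Z_\lambda\subset Z_\bn$ be the reduced locus where $\omega$ has Jordan type $\lambda$. It is an equivariant vector bundle over a nilpotent orbit, hence smooth. The union $Z_{\leq\lambda}$ is closed, because our order refines dominance. Choose a basis $v_{a,r}$, $0\leq r<\lambda_a$, and let $\mathsf z_\lambda\in Z_\lambda$ be the point with $\omega v_{a,r}=v_{a,r-1}$, $\omega v_{a,0}=0$ and all $\alpha=0$. Its stabilizer in $T\times\GL_\bn$ has Levi factor $T\times L_\lambda$. Here $L_\lambda$ is the product of the general linear groups of the multiplicity spaces of the Jordan blocks, and $T$ scales $v_{a,r}$ by $q^r$. Thus $v_{a,r}$ has weight $x_aq^r$, the representation ring of $T\times L_\lambda$ is $\Lambda_\lambda$, and restriction from $Y_\bn$ to $\mathsf z_\lambda$ is $\Spec_\lambda$.

(a) By homotopy invariance and d\'evissage, restriction to $\mathsf z_\lambda$ gives
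$$G_j^{T\times\GL_\bn}(Z_\lambda)\cong K_j(\BC)\otimes_\BZ\Lambda_\lambda .$$
Restriction from $Z_{\leq\lambda}$ to its open subset $Z_\lambda$ is $K_*(\BC)$-linear and is onto on $G_0$. It is therefore onto on $G_1$. So the localization sequence gives an exact sequence
$$0\to G_0^{T\times\GL_\bn}(Z_{<\lambda})\to G_0^{T\times\GL_\bn}(Z_{\leq\lambda})\xrightarrow{\ \lt_\lambda\ }\Lambda_\lambda\to0 .$$
This defines the filtration. The map $K^{T_0}\otimes_{R_0}R\to K^T$ is an isomorphism on the graded pieces, which are free. This proves (a).

(b) If $\mu>\lambda$, then $\mathsf z_\mu\notin Z_{\leq\lambda}$, so $\Spec_\mu(\iota\xi)=0$. The self-intersection formula for the smooth closed subvariety $Z_\lambda\subset Y_\bn\setminus Z_{<\lambda}$ gives
$$\Spec_\lambda(\iota\xi)=\lt_\lambda(\xi)\prod_\chi(1-\chi^{-1}),$$
where $\chi$ runs over the weights of the normal space at $\mathsf z_\lambda$. We compute these weights for each pair of Jordan blocks $a,b$, with $0\leq r<\lambda_a$ and $0\leq s<\lambda_b$. The linear maps from block $a$ to block $b$ have character $\mathsf H=\frac{x_b}{x_a}\sum_{r,s}q^{s-r}$. Those which commute with $\omega$ are determined by the image of $v_{a,\lambda_a-1}$, and have character
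$$\mathsf H_\omega=\frac{x_b}{x_a}\sum_{s<\min(\lambda_a,\lambda_b)}q^{s-\lambda_a+1}=\frac{x_b}{x_a}\Big(\sum_{r\geq s}q^{s-r}-\sum_{r>s}q^{s-r+1}\Big).$$
An arrow $\alpha:i(a)\to i(b)$ contributes to the normal space the character
$$t_\alpha^{-1}(\mathsf H-\mathsf H_\omega)=\frac{x_b}{t_\alpha x_a}\Big(\sum_{r<s}q^{s-r}+\sum_{r>s}q^{s-r+1}\Big).$$
If $i(a)=i(b)$, the directions of $\omega$ normal to its orbit contribute
$$q\mathsf H-(\mathsf H-\mathsf H_\omega)=\frac{x_b}{x_a}\Big(\sum_{r\leq s}q^{s-r+1}-\sum_{r<s}q^{s-r}\Big)=\frac{x_b}{x_a}\sum_{r<\min(\lambda_a,\lambda_b)}q^{\lambda_b-r}.$$
Hence $\prod_\chi(1-\chi^{-1})=\Pi_\lambda$, which proves (b). The same two formulas also give
\begin{equation}\label{eqn:pi}
\Pi_\lambda=\prod_{r\geq1}e_{\lambda^{(r)},1}(x_a:\lambda_a\geq r)\prod_{a,b}\prod_{r<s}\zeta_{ab}\Big(\frac{x_aq^r}{x_bq^s}\Big).
\end{equation}

(c) By (a) we may take $T=T_0$. Let $E=e_{\lambda^{(1)},g_1}*e_{\lambda^{(2)},g_2}*\cdots$. We evaluate $\Spec_\mu(E)$ as in \cite{N2,JN1}. Each term distributes the entries of the progressions among the factors of $E$. A factor vanishes if two of its variables of the same color have ratio $q$, and $\zeta_{ii}(q)=0$. So in a non-zero term, the index of the factor strictly increases along each progression. In each color, such a term is encoded by a $0$--$1$ matrix whose row sums are the parts of $\mu$ and whose column sums are the columns of $\lambda$. Such a matrix exists only if $\lambda$ dominates $\mu$. It is unique if $\mu=\lambda$, in which case $x_aq^{r-1}$ goes to the $r$-th factor.

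Thus $\Spec_\mu(E)=0$ for $\mu>\lambda$, and $\Spec_\lambda(E)=\pi_\lambda(g_1\otimes g_2\otimes\cdots)\Pi_\lambda$ by \eqref{eqn:pi}. Over the domain $R_0$ every $\Pi_\mu$ is non-zero, so (c) follows from (b).
\end{proof}

\subsection{The image of the Hall algebra}

\begin{proof}[Proof of Theorem \ref{thm:hall}]
The classes $\varepsilon_{\bn,g}$ generate $K^T$ by Proposition \ref{prop:jordan}(c) and the surjectivity of the $\pi_\lambda$. This is the only part of the theorem that was used in the proofs above.

Assume \eqref{eqn:geometric}. Then every $\Pi_\lambda$ is non-zero over the domain $R$, so $\iota$ is injective by Proposition \ref{prop:jordan}(b). Its image is the subalgebra generated by the $e_{\bn,g}$. By \cite[Theorem 2.6]{JN1}, this subalgebra equals $\CS^+$ under \eqref{eqn:geometric}.

Now assume that \eqref{eqn:geometric} fails. If $q=1$, then $\iota$ kills the non-zero class $\varepsilon_{\bs^i,1}$. So suppose that $t_\alpha=q^c$ in $R$ for a loop $\alpha$ at a vertex $i$. Take $n=|c|+2$ and $\bn=\bd=n\bs^i$. The largest partition of $n$ is $(n)$. Since $\Pi'_{(n)}$ has the factor $1-t_\alpha q^{-c}$, it vanishes in $R$.

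We construct a class $\xi\in K_\bn$ over $R_0$. For any $\xi\in K_\bn$, the operator $\Phi(\xi^+)$ is a polynomial in the $E_{\bm,g}$. By \eqref{eqn:abelian} and \eqref{eqn:phi}, each $s_\mu(\xi)$ is then a polynomial over $\CP$ in values of $\eta_{ii}$. At $t_\alpha=1$, the factor $1-t_\alpha x$ cancels the denominator of $\eta_{ii}(x)$. So $s_\mu(\xi)|_{t_\alpha=1}$ is a Laurent polynomial, and we may regard it as an element of $\Lambda_\mu$. By Proposition \ref{prop:jordan}(b), subtracting a suitable element of $K_{\leq\mu}$ from $\xi$ makes it zero, without changing $s_{\mu'}(\xi)$ for $\mu'>\mu$. Descending from $(n)$, we obtain $\xi$ with
$$\lt_{(n)}(\xi)=1,\qquad s_\mu(\xi)|_{t_\alpha=1}=0\quad\text{for all }\mu\neq(n).$$
The torus $T_0$ satisfies \eqref{eqn:geometric}, so $\Spec_\mu(\iota\xi)/\Pi'_\mu=s_\mu(\xi)\Pi''_\mu$ is a Laurent polynomial. For $\mu\neq(n)$ it is divisible by $1-t_\alpha$. The case $\mu=(1^n)$ gives $\iota\xi=(1-t_\alpha)E$ with $E\in\Lambda_\bn$. Moreover, $\Pi'_\mu$ divides $\Spec_\mu(E)$ for all $\mu\neq(n)$.

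Now specialize to $R$. If $t_\alpha=1$ in $R$, then $\iota$ kills the non-zero class $\xi$. Otherwise $(1-t_\alpha)\Spec_{(n)}(E)=\Pi_{(n)}=0$ forces $\Spec_{(n)}(E)=0$, and so $E\in\CS^+$. If $\iota$ were an isomorphism onto $\CS^+$, then $\xi$ would be divisible by $1-t_\alpha$ in $K^T$. This contradicts $\lt_{(n)}(\xi)=1$, because $1-t_\alpha$ is not a unit of $R$.
\end{proof}

\end{document}
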